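\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Lg}{\mathfrak{g}}
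\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\NS}{\mathsf{N}_S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\Step}[1]{\par\smallskip\noindent\emph{#1}\ }

\begin{document}

\title[Integral points in orbits on projective space]
{Integral points in orbits on projective space and totally invariant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be an endomorphism of $\PP^N$ of degree $d\ge2$ over a number
field~$K$, and let $D$ be a hypersurface that is not totally invariant
under any iterate of~$\f$. Assuming Vojta's conjecture, of which two
proofs have just been announced, we show that the points of
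$\f^m(\PP^N(K))$ that are $S$-integral relative to~$D$ are not Zariski
dense, where $m$ depends only on $N$, $d$, and $\deg D$. This extends
Silverman's theorem on integral points in orbits to every dimension,
with the same exceptional case. The proof rests on an unconditional
theorem about the singularities of the hypersurfaces $\f^{-m}(D)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field, let $S$ be a finite set of places containing
the archimedean ones, and let $D\subset\PP^N$ be the hypersurface
defined by a squarefree form~$F$ of degree $\delta\ge1$. For
$Q\in\PP^N(K)$ outside~$D$, put
\[
  \NS(Q)=\sum_{v\notin S}\frac{[K_v:\QQ_v]}{[K:\QQ]}
   \log\frac{\|F\|_v\,\|Q\|_v^\delta}{|F(Q)|_v},
\]
where $\|\cdot\|_v$ is the largest absolute value of a coefficient or
coordinate. The point~$Q$ is \emph{$S$-integral} relative to~$D$ if
$\NS(Q)=0$. Informally, it is quasi-integral if $\NS(Q)$ is small
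compared with the height~$h(Q)$.

Let $\f:\PP^N\to\PP^N$ be a morphism given by forms of degree $d\ge2$
over~$K$. We call~$D$ \emph{exceptional} if
\[
  \f^{-\ell}(D)=D\quad\text{as sets, for some $\ell\ge1$.}
\]
In that case $\f^\ell$ preserves $S$-integrality once $S$ is large, so
orbits can be full of integral points. Silverman~\cite{Sil93} proved
that on~$\PP^1$ there is no other way for an orbit to contain
infinitely many of them, and Hsia and Silverman~\cite{HS} made this
quantitative. Our main result, Theorem~\ref{thm:main}, is the
corresponding statement in every dimension:

\begin{quote}\itshape
Assume Vojta's conjecture. There is an integer $m=m(N,d,\delta)$ such
that, whenever $D$ is not exceptional for~$\f$, the set
\[
  \bigl\{P\in\PP^N(K):\text{$\f^m(P)$ is $S$-integral relative to $D$}\bigr\}
\]
is not Zariski dense.
\end{quote}

It follows that a Zariski dense orbit has a Zariski dense set of
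$S$-integral points for some~$S$ if and only if~$D$ is exceptional.
Corollary~\ref{cor:orbits} gives this together with a version for
quasi-integral points.

Two proofs of Vojta's conjecture for points of bounded degree were
announced in December 2026, one by Alp\"oge and a collaborator and one
by OpenAI; see the account in~\cite[\S1]{Levin}. We have not verified
them, so we keep the conjecture as an explicit hypothesis. It is used
once, in Proposition~\ref{prop:height}. Sections
\ref{sec:prelim}--\ref{sec:ram} are unconditional.

On~$\PP^1$, the geometric input is that the preimages of a
nonexceptional point have small multiplicities. The direct analogue is
false when $N\ge2$. Take $\f=[x^2:y^2:z^2]$ and $D=\{x=y\}$. Then~$D$
is not exceptional, but $\f^{-m}(D)$ consists of~$2^m$ concurrent
lines, and its complement is never of log general type. Along the orbit
of $[6:10:1]$, the $2$-adic proximity to~$D$ is a fixed positive
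proportion of the height. What does have mild singularities is the
pull-back of the function $x/(x-y)$, and this function defines an
invariant fibration.

We prove that such functions always exist (Theorem~\ref{thm:geom}).
If~$D$ is not exceptional, then there are regular functions
$g_0,\dots,g_s$ on $\PP^N\smallsetminus D$ which define a nonconstant
quotient of an iterate of~$\f$, and for which the poles of
$g_i\circ\f^m$ on all blow-ups have order $o(d^m)$ times the log
discrepancy. One consequence is that the complement of $\f^{-m}(D)$ is
of log general type for large~$m$, unless an iterate of~$\f$ preserves a
nontrivial fibration.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes
notation and proves two estimates for orders of vanishing. In
Section~\ref{sec:val} we study the valuations that record
multiplicities of size~$d^m$, and show that they are totally invariant
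in a suitable sense. In Section~\ref{sec:fib} we prove that a fibration
of~$\PP^N$ which descends along every iterate of~$\f$ is periodic.
Section~\ref{sec:ram} uses these two facts to construct the~$g_i$. The
main theorem is proved in Section~\ref{sec:main} and is applied to
orbits in Section~\ref{sec:orbits}.

\begin{remark}
The earlier results in higher dimension that we know of either restrict
the pair $(\f,D)$ or have a weaker conclusion. Assuming Vojta's
conjecture, Yasufuku~\cite{Yas} treats divisors for which some
pull-back has a normal crossings part of large degree, and
Matsuzawa~\cite{Mat} bounds local heights along orbits when the
asymptotic multiplicities of~$\f$ over~$D$ are small. The closest result
is due to Levin and Yasufuku~\cite{LY}. Assuming the Lang--Vojta
conjecture, they show that if an orbit in~$\PP^2$ has a dense set of
integral points, then~$\f$ has \emph{some} nontrivial totally invariant
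closed subset. We show, for every~$N$, that $D$ itself is totally
invariant under an iterate. Huang and Xie~\cite{HX} have recently
obtained results that do not use Vojta's conjecture, under further
hypotheses.
\end{remark}

\begin{remark}
The use of valuations to study the growth of multiplicities under
iteration comes from Favre and Jonsson~\cite{FJ}.
Lemma~\ref{lem:approx}(b) is an algebraic form of Demailly's
approximation theorem, as in~\cite{BFJ}. The function~$\Sigma$ in
Section~\ref{sec:val} is, up to normalization, the expected order of
vanishing studied in~\cite{BJ}. Lemma~\ref{lem:polarized} follows ideas
of Nakayama, Meng, and Zhang~\cite{MZ,NZ}, and
Lemma~\ref{lem:trivial} is modeled on Gieseker's theorem about
Frobenius-divisible bundles~\cite{Gie}.
\end{remark}

\section{Preliminary Material and Notation}
\label{sec:prelim}

The following notation is in force through Section~\ref{sec:ram}.
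\begin{itemize}
\item[$k$] an algebraically closed field of characteristic~$0$;
\item[$X$] the projective space $\PP^N_k$, with $N\ge1$;
\item[$R$] the ring $k[x_0,\dots,x_N]$, with graded pieces $R_n$;
\item[$\f$] an endomorphism of~$X$ given by forms of degree $d\ge2$;
\item[$\Phi^*$] the endomorphism of~$R$ that substitutes these forms
for the~$x_i$.
\end{itemize}
The ring~$R$ is free over $\Phi^*R$. The degrees of a homogeneous basis
have generating function $(1+t+\dots+t^{d-1})^{N+1}$, so exactly $d^N$
of them lie in each residue class modulo~$d$.

A \emph{valuation} is a real valuation of $k(X)$ that is trivial
on~$k$; the trivial valuation is allowed. For a valuation~$\nu$ and a
nonzero $s\in R_n$, put $\nu(s)=\max_j\nu(s/x_j^n)\ge0$. This is the
value of~$\nu$ on a local equation for~$s$ at the center of~$\nu$. We
set $\nu(0)=\infty$.

A \emph{divisor over $X$} is a prime divisor~$E$ on a smooth projective
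variety~$W$ with a birational morphism $W\to X$. Its log discrepancy is
\[
  A(E)=1+\ord_E(K_{W/X}).
\]
We write $\Jcal(\Delta)$ for the multiplier ideal of an effective
$\QQ$-divisor~$\Delta$ on a smooth variety, and refer
to~\cite[Chapter~9]{Laz} for its properties.

\begin{lemma}
\label{lem:approx}
Let $s$ be a nonzero form of degree $e\ge1$.
\begin{itemize}
\item[(a)] $\ord_E(s)\le eA(E)$ for every divisor $E$ over $X$.
\item[(b)] For each $n\ge1$ there are $t_1,\dots,t_r\in R_n$ such that,
for every~$E$,
\[
  \frac ne\ord_E(s)-A(E)\le\min_i\ord_E(t_i)\le\frac ne\ord_E(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $c<1/e$, the divisor $c\divisor(s)$ has multiplicity less
than~$1$ at every point, so its multiplier ideal is
trivial~\cite[9.5.13]{Laz}. Hence $c\ord_E(s)<A(E)$.

(b) Let $\Jcal=\Jcal\bigl((n/e)\divisor(s)\bigr)$. Nadel
vanishing~\cite[9.4.8]{Laz} gives $H^i(X,\Jcal(n-i))=0$ for
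$1\le i\le N$. By Castelnuovo--Mumford regularity, $\Jcal(n)$ is
generated by global sections $t_1,\dots,t_r$. The first inequality
follows from the definition of~$\Jcal$. The second follows from
subadditivity~\cite[9.5.20]{Laz}, which gives
$(s^n)=\Jcal(n\divisor(s))\subset\Jcal^e$.
\end{proof}

The point of the next lemma is that its constant does not depend on~$m$.

\begin{lemma}
\label{lem:bertini}
Let $Q\subset\PP(R_n)$ be an irreducible closed family of forms, and
let $t_1,\dots,t_r$ be a basis of its linear span. For each $m\ge0$
there is a dense open subset of~$Q$ whose members~$s$ satisfy
\[
  0\le\ord_E(\Phi^{m*}s)-\min_i\ord_E(\Phi^{m*}t_i)\le(1+\deg Q)A(E)
\]
for every divisor $E$ over $X$.
\end{lemma}

\begin{proof}
Let $W\to X$ be a log resolution of the ideal generated by the
$\Phi^{m*}t_i$. For $s$ in the span of~$Q$, the divisor of
$\Phi^{m*}s$ on~$W$ is the sum of the fixed part and a member~$B_s$ of
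a base point free linear system. The difference to be estimated is
$\ord_E(B_s)$.

Let $\Bcal\subset W\times Q_{\mathrm{reg}}$ be the divisor with
fibers~$B_s$. For each $w\in W$, its restriction to
$\{w\}\times Q_{\mathrm{reg}}$ is cut out by a hyperplane not
containing~$Q$. This restriction has multiplicity at most $\deg Q$ at
every point, and hence so does~$\Bcal$. Therefore $\Bcal/(1+\deg Q)$
has trivial multiplier ideal. By generic
restriction~\cite[9.5.35]{Laz}, so does $B_s/(1+\deg Q)$ for general
$s\in Q$. The lemma follows, since the log discrepancy of~$E$ relative
to~$W$ is at most~$A(E)$.
\end{proof}

\section{Dynamics and Valuations}
\label{sec:val}

We give the set of valuations the topology of pointwise convergence on
$k(X)^*$, and define a continuous self-map~$T$ by
\[
  (T\nu)(u)=d^{-1}\nu(\f^*u).
\]
The forms defining~$\f$ have no common zero, so also
$(T\nu)(s)=d^{-1}\nu(\Phi^*s)$ for every form~$s$.

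Let $\Vcal$ be the closure of the set of valuations $c\ord_E$ with
$0\le cA(E)\le1$. A finite pointwise limit of valuations is a
valuation, so~$\Vcal$ is compact by Lemma~\ref{lem:approx}(a) and
Tychonoff's theorem.

For each~$E$, the valuation $\ord_E\circ\f^{m*}$ has the form
$e\ord_{E'}$ for a divisor~$E'$ over~$X$. Let $J_m$ be the Jacobian
of~$\Phi^m$, a form of degree $(N+1)(d^m-1)$. The ramification formula
(see the proof of~\cite[Proposition~5.20]{KM}) and
Lemma~\ref{lem:approx}(a) give
\[
  eA(E')=A(E)+\ord_E(J_m)\le(N+1)d^mA(E).
\]
Thus $T^m\Vcal\subset(N+1)\Vcal$ for all~$m$. We put
\[
  \Wcal=\overline{\bigcup_{m\ge0}T^m\Vcal}\subset(N+1)\Vcal,
  \qquad
  \Omega=\bigcap_{m\ge0}T^m\Wcal.
\]
The sets $T^m\Wcal$ are compact and decreasing, so $T\Omega=\Omega$.
Every $\nu\in\Wcal$ satisfies $\nu(s)\le(N+1)\deg s$ for all nonzero
forms~$s$.

\begin{lemma}
\label{lem:compact}
Let $g\in k(X)^*$ satisfy $\nu(g)\ge0$ for all $\nu\in\Omega$, and let
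$\ve>0$. Then for all sufficiently large~$m$,
\[
  \ord_E(g\circ\f^m)\ge-\ve d^mA(E)
  \quad\text{for every divisor $E$ over $X$.}
\]
\end{lemma}

\begin{proof}
The open set $\{\nu:\nu(g)>-\ve\}$ contains~$\Omega$, so it contains
$T^m\Wcal$ for large~$m$. In particular it contains
$T^m\bigl(\ord_E/A(E)\bigr)$.
\end{proof}

We also need a stronger topology. For $\nu,\nu'\in\Wcal$, let
\[
  \rho_n(\nu,\nu')=\sup_{0\ne s\in R_n}\frac{|\nu(s)-\nu'(s)|}{n},
  \qquad \rho=\sup_{n\ge1}\rho_n.
\]
Then $\rho$ is a metric and $\rho(T\nu,T\nu')\le\rho(\nu,\nu')$.

\begin{proposition}
\label{prop:recurrent}
The metric space $(\Omega,\rho)$ is totally bounded, and
\[
  \liminf_{m\to\infty}\rho(T^m\nu,\nu)=0\quad\text{for every $\nu\in\Omega$.}
\]
\end{proposition}

\begin{proof}
The inequalities of Lemmas~\ref{lem:approx} and~\ref{lem:bertini} each
involve finitely many forms. They therefore extend by continuity to all
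$\nu\in(N+1)\Vcal$, with $N+1$ in place of~$A(E)$. In particular,
Lemma~\ref{lem:approx}(b) gives $\rho\le\rho_n+(N+1)/n$ on~$\Wcal$. So
it suffices to prove total boundedness for each~$\rho_n$.

Fix $n$ and $\ve>0$. Let $Q$ and $t_1,\dots,t_r$ be as in
Lemma~\ref{lem:bertini}, and choose~$m$ with
$(N+1)(1+\deg Q)\le\ve d^m$. Since $\Omega\subset T^m\Wcal$, all $s$ in
a dense open subset of~$Q$ satisfy
\[
  0\le\nu(s)-\min_i\nu(t_i)\le\ve\quad\text{for all $\nu\in\Omega$.}
\]
By noetherian induction, finitely many such subsets cover $\PP(R_n)$.
We obtain finitely many forms~$t_i$ such that two elements of~$\Omega$
that agree within~$\ve$ on the~$t_i$ agree within~$2\ve$ on every
nonzero element of~$R_n$. The numbers $\nu(t_i)$ are bounded, so
$\Omega$ is totally bounded for~$\rho_n$.

Given $\nu\in\Omega$, choose $\nu_j\in\Omega$ with $\nu_0=\nu$ and
$T\nu_{j+1}=\nu_j$. Some set of diameter less than~$\ve$
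contains~$\nu_j$ for infinitely many~$j$. If $i<j$ are two such
indices, then applying~$T^j$ gives $\rho(T^{j-i}\nu,\nu)<\ve$.
\end{proof}

The next result is the sense in which elements of~$\Omega$ are totally
invariant.

\begin{proposition}
\label{prop:charpoly}
Let $\nu\in\Omega$, let $m\ge1$, and let $s$ be a nonzero form of
degree $e\ge1$. Write $Z^b+c_1Z^{b-1}+\dots+c_b$ for the characteristic
polynomial of multiplication by~$s$ on the free $\Phi^{m*}R$-module~$R$.
Then $c_i\in R_{ie}\cap\Phi^{m*}R$ and $\nu(c_i)\ge i\,\nu(s)$.
\end{proposition}

\begin{proof}
The first assertion is seen by using a homogeneous basis.

Let $\mu$ be a function on~$R_n$ that is nonnegative and bounded away
from the zero vector, and whose superlevel sets $\{\mu\ge\lambda\}$ are
subspaces. Put
\[
  I_n(\mu)=\int_0^\infty\dim\{t\in R_n:\mu(t)\ge\lambda\}\,d\lambda,
  \qquad
  \Sigma(\nu)=\liminf_{n\to\infty}\frac{I_n(\nu)}{n^{N+1}}.
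\]
Since $|I_n(\nu)-I_n(\nu')|\le n\rho(\nu,\nu')\dim R_n$, the
function~$\Sigma$ is continuous on $(\Wcal,\rho)$.

Let $\{a_i\}$ be a homogeneous basis of~$R$ over $\Phi^{m*}R$. For
large~$n$, the space~$R_n$ is the direct sum of $d^{mN}$ subspaces
$a_i\Phi^{m*}R_{n_i}$, with $n_i=n/d^m+O(1)$. Suppose that
\begin{equation}
  \label{eq:mu}
  \mu(a_i\Phi^{m*}t)\ge d^m(T^m\nu)(t)\quad\text{for all $i$ and all forms $t$.}
\end{equation}
Comparing superlevel sets, we find that
\begin{equation}
  \label{eq:In}
  I_n(\mu)\ge\sum_i d^mI_{n_i}(T^m\nu)
  \ge\bigl(\Sigma(T^m\nu)-o(1)\bigr)n^{N+1}.
\end{equation}
Taking $\mu=\nu$ shows that $\Sigma$ is nonincreasing along orbits
of~$T$. Together with Proposition~\ref{prop:recurrent}, this gives
\begin{equation}
  \label{eq:Sigma}
  \Sigma(T^m\nu)=\Sigma(\nu).
\end{equation}

Choose a coordinate $x_l$ with $\nu(x_l)=0$. The Gauss extension
of~$\nu$ to $\Frac R=k(X)(x_l)$ agrees with our definition on forms.
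Extend it further to an algebraic closure. If $\nu(c_i)<i\,\nu(s)$ for
some~$i$, then some conjugate of~$s$ over $\Phi^{m*}R$ has value less
than~$\nu(s)$. So there is a valuation~$\nu'$ of $\Frac R$ that agrees
with~$\nu$ on $\Phi^{m*}R$ and satisfies
\[
  \gamma:=\bigl(\nu(s)-\nu'(s)\bigr)/e>0.
\]
By integrality, $\nu'\ge0$ on~$R$. A nonzero form~$t$ divides its norm,
so $\nu'(t)\le C\deg t$ with $C=(N+1)b$. The function
$\mu=\min(\nu,\nu')$ satisfies~\eqref{eq:mu}.

Fix a small $\eta>0$. For large~$n$, put $j=\lfloor(1-\eta)n/e\rfloor$
and $U=s^jR_{n-je}$. On the nonzero elements of~$U$ we have
\[
  \mu\le\lambda_1:=j\nu'(s)+C(n-je),\qquad \nu\ge\lambda_2:=j\nu(s),
\]
and $\lambda_2-\lambda_1\ge\gamma n/2$ if $\eta$ is small enough. For
$\lambda_1<\lambda\le\lambda_2$, the subspace $\{\nu\ge\lambda\}$
contains the direct sum $\{\mu\ge\lambda\}\oplus U$. Hence
\[
  I_n(\nu)\ge I_n(\mu)+\frac{\gamma n}{2}\cdot\frac{(\eta n)^N}{N!}.
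\]
Now~\eqref{eq:In} gives $\Sigma(\nu)>\Sigma(T^m\nu)$, which
contradicts~\eqref{eq:Sigma}.
\end{proof}

\section{A Periodicity Theorem for Fibrations}
\label{sec:fib}

We call a field $k\subset L\subset k(X)$ \emph{closed} if it is
algebraically closed in~$k(X)$. Closed fields correspond to dominant
rational maps from~$X$ with irreducible general fiber. For a closed
field~$L$, put
\[
  L_m=\{u\in k(X):\f^{m*}u\in L\}.
\]
These fields are closed, and their transcendence degrees over~$k$ are
nonincreasing.

\begin{definition}
A closed field~$L$ \emph{descends} if $\trdeg L_m=\trdeg L$ for
all~$m$. It is \emph{periodic} if $L_\ell=L$ for some $\ell\ge1$.
\end{definition}

Neither notion changes when $\f$ is replaced by an iterate.

\begin{theorem}
\label{thm:periodic}
Every closed field that descends is periodic.
\end{theorem}

\begin{remark}
It matters here that $\f$ is a morphism and that $X=\PP^N$. The
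statement fails for the monomial map $(x^3y^{-4},x^4y^3)$ with
$L=k(x)$. It also fails for the polarized map $(3+4i,5)$ on the square
of an elliptic curve with multiplication by $\mathbb Z[i]$, with the
quotient by the diagonal as fibration. The latter map is of the type
considered in~\cite{GTZ}.
\end{remark}

We begin with three lemmas.

\begin{lemma}
\label{lem:polarized}
Let $M\ne k$ be a closed field with $\f^*M\subset M$. Then $M$ is the
function field of a normal projective variety $Y\subset\PP^s$, embedded
by a complete linear system, such that $\Pic^0(Y)=0$ and $\f$ induces a
finite morphism $\psi:Y\to Y$ with $\psi^*\Ocal_Y(1)\cong\Ocal_Y(d)$.
\end{lemma}

\begin{proof}
Let $Z_y\subset X$ be the closures of the general fibers of the map
defined by~$M$, and let $n$ be their dimension. The closure~$Y_0$ of
the set of cycles $[Z_y]$ in the Chow variety is a model of~$M$. Let
$Y$ be its normalization, and $\psi$ the dominant rational self-map
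induced by~$\f$. The general fibers all have the same degree, so
\begin{equation}
  \label{eq:push}
  \f_*[Z_y]=d^n[Z_{\psi(y)}]
\end{equation}
for general~$y$. Proper push-forward commutes with specialization of
cycles. Thus~\eqref{eq:push} holds on the closure of the graph
of~$\psi$ in $Y\times Y_0$, and this closure maps bijectively to~$Y$.
By Zariski's main theorem, $\psi$ is a morphism $Y\to Y_0$. It lifts to
a surjective morphism $Y\to Y$.

Let $\Gamma$ be the normalization of the graph of
$X\dashrightarrow Y$. The map $\f\times\psi$ induces a surjective
endomorphism~$\theta$ of~$\Gamma$. The linear automorphism
$d^{-1}\theta^*$ of $N^1(\Gamma)_\RR$ maps the pseudoeffective cone
onto itself. It also fixes an interior point, namely the pull-back of
the hyperplane class of~$X$. The cone contains no line, so
$d^{-1}\theta^*$ generates a group with compact closure. The same is
then true of $d^{-1}\psi^*$ on the subspace $N^1(Y)_\RR$. Averaging an
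ample class over this compact group gives an ample class~$H$ with
$\psi^*H\equiv dH$. We may take~$H$ rational, since the eigenspace is
rational.

Finally, $Y$ is normal and unirational, so $H^1(Y,\Ocal_Y)=0$. Hence
$\Pic^0(Y)=0$, and numerically trivial line bundles are torsion. A
sufficiently divisible multiple of~$H$ gives the embedding.
\end{proof}

Let $\Gcal'\subset T_X$ be a saturated subsheaf. Its \emph{pull-back}
is the saturated subsheaf $\Gcal=(d\f)^{-1}(\f^*\Gcal')$ of~$T_X$. We
say that $\Gcal$ is \emph{tangent} to a prime divisor $B\subset X$ if
it is contained in the tangent space of~$B$ at a general point of~$B$,
and \emph{transverse} to~$B$ otherwise. We write $e_B$ for the
ramification index of~$\f$ along~$B$.

\begin{lemma}
\label{lem:local}
The sheaf $\Gcal$ is tangent to~$B$ if and only if $\Gcal'$ is tangent
to~$\f(B)$. The map $\det\Gcal\to\f^*\det\Gcal'$ vanishes along~$B$ to
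order~$0$ in the tangent case, and to order $e_B-1$ in the transverse
case.
\end{lemma}

\begin{proof}
Put $e=e_B$. In formal coordinates at a general point of~$B$, the
map~$\f$ is $(t,z)\mapsto(w,z)$ with $w=t^e$, and $\Gcal'$ is a
subbundle near the image point. If $\Gcal'$ is tangent to $\{w=0\}$,
then it has a basis consisting of combinations of $w\partial_w$ and
the~$\partial_{z_j}$. Since $w\partial_w$ lifts to $t\partial_t/e$,
this basis lifts to a basis of~$\Gcal$ that is tangent to~$B$.

Otherwise, $\Gcal'$ has a basis $v_1,\dots,v_p$ in which the
coefficient of~$\partial_w$ is~$1$ for~$v_1$ and~$0$ for the others.
Then the lifts of $et^{e-1}v_1,v_2,\dots,v_p$ form a basis of~$\Gcal$,
and the first of them is transverse to~$B$.
\end{proof}

\begin{lemma}
\label{lem:trivial}
Let $\Ecal_0,\Ecal_1,\dots$ be coherent sheaves of rank $p\ge1$ on~$X$
with $\Ecal_m\cong\f^*\Ecal_{m+1}$ for all~$m$. Then every $\Ecal_m$ is
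isomorphic to $\Ocal_X^{\,p}$.
\end{lemma}

\begin{proof}
Let $I_m\ne0$ be the $p$th Fitting ideal of~$\Ecal_m$. Then $I_0$ is
the pull-back of~$I_m$ by~$\f^m$. If $I_m$ vanishes at a point, then
$I_0$ lies in the ideal of a fiber of~$\f^m$. That fiber is a complete
intersection of $N$ forms of degree~$d^m$, so its ideal contains no
nonzero form of smaller degree. This is impossible for large~$m$. Hence
the~$\Ecal_m$ are locally free.

Their Chern classes of positive degree are divisible by every power
of~$d$, so they vanish. By Riemann--Roch, $\chi(\Ecal_m(-j))=0$ for
$1\le j\le N$. The trace map shows that $H^i(\Ecal_m(-j))$ is a direct
summand of $H^i(\Ecal_0(-jd^m))$, which is zero for $i<N$ and
large~$m$. It follows that $H^N(\Ecal_m(-j))=0$ too. Thus for large~$m$
the bundle~$\Ecal_m$ is $0$-regular, and hence globally generated. As
its determinant is trivial, $p$ general sections trivialize it. The
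remaining~$\Ecal_m$ are pull-backs of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Suppose that the theorem is false, and choose a counterexample~$L$ of
largest transcendence degree. Since $L$ descends, $L_m$ is the
algebraic closure of $\f^*L_{m+1}$ in~$k(X)$. So an equality $L_a=L_b$
with $a<b$ would give $L=L_{b-a}$. The fields~$L_m$ are therefore
distinct.

\Step{Step 1. Any two of the $L_m$ generate the same closed field.}
An intersection of two periodic fields is periodic, so there is a
smallest periodic field~$M$ containing~$L$. Replacing~$\f$ by an
iterate, we may assume that $M_1=M$. Then $M$ contains every~$L_m$.

Write $L_a\vee L_b$ for the smallest closed field containing $L_a$
and~$L_b$. For $j\ge1$, the field $J=L\vee L_j$ is algebraic over
$\f^{m*}(L_m\vee L_{m+j})$. Hence $J$ descends and
$J_m=L_m\vee L_{m+j}$. It is larger than~$L$, so it is periodic, and
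therefore $J=M$. This shows that $L_a\vee L_b=M$ whenever $a\ne b$.

Let $\Fcal_m\subset T_X$ be the sheaf of vector fields that kill~$L_m$,
and let $\Ncal$ be the sheaf of those that kill~$M$. These sheaves are
saturated. The pull-back of $\Fcal_{m+1}$ is~$\Fcal_m$, the pull-back
of~$\Ncal$ is~$\Ncal$, and $\Fcal_a\cap\Fcal_b=\Ncal$ for $a\ne b$. Put
$\Ecal_m=(\Fcal_m/\Ncal)^{\vee\vee}$, a sheaf of positive rank.

\Step{Step 2. For large $m$, the map $\Ecal_m\to\f^*\Ecal_{m+1}$
induced by $d\f$ is an isomorphism.}
Let $c_m=\deg\Ecal_m$. The determinant of this map vanishes on a
divisor of degree
\[
  r_m=dc_{m+1}-c_m.
\]
By Lemma~\ref{lem:local}, this divisor is $\sum(e_B-1)B$, the sum being
over those~$B$ to which $\Fcal_m$ is transverse and $\Ncal$ is tangent.
Both sheaves are reflexive, so it is enough to show that $r_m=0$ for
large~$m$.

Suppose not. The $r_m$ are nonnegative and bounded. The recursion
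$c_{m+1}=(c_m+r_m)/d$ shows that the integers~$c_m$ are bounded and
eventually nonnegative, and then that they are eventually positive. If
$r_m=\dots=r_{m+i-1}=0$, then $d^i$ divides~$c_m$. So the indices with
$r_m>0$ have bounded gaps. There are only finitely many ramified
divisors. Hence there are an integer $j\ge1$, a divisor~$B_0$ with
$e_{B_0}\ge2$, and infinitely many~$a$ for which $B_0$ lies in the set
\[
  \Bcal_a=\{B:\text{$\Fcal_a,\Fcal_{a+j}$ are transverse to $B$ and
  $\Ncal$ is tangent to $B$}\}.
\]
By Lemma~\ref{lem:local}, $B\in\Bcal_a$ if and only if
$\f(B)\in\Bcal_{a+1}$.

Let $\Gcal_a$ be the saturation of $\Fcal_a+\Fcal_{a+j}$. It is the
pull-back of~$\Gcal_{a+1}$. The map
$\Fcal_a/\Ncal\oplus\Fcal_{a+j}/\Ncal\to\Gcal_a/\Ncal$ is generically
an isomorphism, so it gives a nonzero map
\[
  \det\Fcal_a\otimes\det\Fcal_{a+j}\otimes(\det\Ncal)^{-1}
  \longrightarrow\det\Gcal_a.
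\]
Let $\Delta_a$ be its divisor of zeros. We compare this map with the
pull-back of the one for $a+1$, applying Lemma~\ref{lem:local} to each
of the four sheaves. For $B\in\Bcal_a$ the result is
\[
  \ord_B\Delta_a+(e_B-1)=e_B\ord_{\f(B)}\Delta_{a+1}+2(e_B-1).
\]
If $B_0\in\Bcal_a$, this gives first $\Delta_a\ge B_0$, and then by
induction $\Delta_0\ge\f^{a*}B_0$. Thus $\deg\Delta_0\ge d^a$ for
infinitely many~$a$, which is absurd.

\Step{Step 3. Construction of vector fields on a quotient.}
By Step~2 and Lemma~\ref{lem:trivial}, the bundle~$\Ecal_m$ is trivial
for large~$m$. Its space of sections~$\Lh_m$ lies in the
finite-dimensional space $H^0\bigl(X,(T_X/\Ncal)^{\vee\vee}\bigr)$,
whose elements are $k$-derivations $M\to k(X)$. For such a
derivation~$v$, let $\f^\sharp v:M\to k(X)$ be the unique derivation
with
\[
  (\f^\sharp v)(\f^*u)=\f^*\bigl(v(u)\bigr)\quad\text{for all $u\in M$.}
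\]
Then $\f^\sharp\Lh_{m+1}=\Lh_m$ for large~$m$. The decreasing spaces
$\sum_{m\ge a}\Lh_m$ stabilize to a space~$\Lg$ with
$\f^\sharp\Lg=\Lg$.

We claim that the elements of~$\Lg$ map $M$ to itself. We may assume
that $M\ne k(X)$. The $M$-span~$V$ of the functions $v(u)$, for
$v\in\Lg$ and $u\in M$, is finite-dimensional over~$M$ and stable
under~$\f^*$. For nonzero $w\in V$, consider the polar divisor of~$w$
on the normalization of the closure in~$\PP^N$ of the generic fiber
defined by~$M$. Its degree is bounded independently of~$w$.
By~\eqref{eq:push} and the projection formula, this degree is
multiplied by~$d$ when $w$ is replaced by~$\f^*w$. So it is zero, and
$w\in M$. This proves the claim.

Thus $\Lg$ is a space of rational vector fields on the variety~$Y$ of
Lemma~\ref{lem:polarized}, and $\f^\sharp$ is pull-back by~$\psi$. Let
$\Pi$ be the least effective Weil divisor that bounds the poles of all
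elements of~$\Lg$. In local coordinates as in Lemma~\ref{lem:local},
the field~$\partial_w$ lifts to $t^{1-e}\partial_t/e$. So a pole of
order $i\ge1$ pulls back to a pole of order at least~$ei$, and we get
$\Pi\ge\psi^*\Pi$. Since $\deg\psi^*\Pi=d\deg\Pi$, it follows that
$\Pi=0$. As $Y$ is normal, $\Lg$ lies in $H^0(Y,T_Y)$, the Lie algebra
of $\Aut^0(Y)$.

\Step{Step 4. These vector fields generate a torus.}
Because $\Pic^0(Y)=0$, the group $\Aut^0(Y)$ preserves $\Ocal_Y(1)$ and
is a subgroup of $\mathrm{PGL}_{s+1}$. Let $G$ be its smallest closed
connected subgroup whose Lie algebra contains~$\Lg$. Consider the
closed subgroup
\[
  \{(a,b)\in G\times G:\psi\circ a=b\circ\psi\}.
\]
Its Lie algebra contains $(\f^\sharp v,v)$ for all $v\in\Lg$, so both
of its projections to~$G$ are surjective. The first projection is
injective, since $\psi$ is surjective. The subgroup is therefore the
graph of an isogeny $\sigma:G\to G$, and $d\sigma(\Lh_m)=\Lh_{m+1}$ for
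large~$m$.

For a nontrivial homomorphism~$\alpha$ from $\GG_a$ or~$\GG_m$ to~$G$,
let $\|\alpha\|>0$ be the degree of the pull-back of $\Ocal_Y(1)$ by
the map $\PP^1\to Y$, $t\mapsto\alpha(t)y$, for general $y\in Y$. From
$\sigma(\alpha(t))\psi(y)=\psi(\alpha(t)y)$ we obtain
\[
  \|\sigma\circ\alpha\|=d\,\|\alpha\|.
\]
A homomorphism $\GG_a\to\mathrm{PGL}_{s+1}$ is the exponential of a
nilpotent matrix, so it has $\|\alpha\|\le s$. Hence $G$ contains no
copy of~$\GG_a$, and $G$ is a torus.

Diagonalize the action of~$G$ on~$\PP^s$, and let $\chi_{ij}$ be the
characters by which it acts on the ratios of the coordinates. Then
$\|\alpha\|=\max_{i,j}\langle\chi_{ij},\alpha\rangle$. This formula
defines a norm on the real cocharacter space, and its unit ball is a
polytope. The map $d^{-1}\sigma$ is a linear isometry, so it permutes
the vertices and has finite order~$\ell$. Thus $\sigma^\ell$ acts on
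the Lie algebra of~$G$ as the scalar~$d^\ell$. For large~$m$ we get
$\Lh_{m+\ell}=\Lh_m$, hence $\Fcal_{m+\ell}=\Fcal_m$, and hence
$L_{m+\ell}=L_m$. This is a contradiction.
\end{proof}

\section{A Ramification Estimate for Hypersurfaces}
\label{sec:ram}

The following theorem takes the place of the bound for ramification
indices used in~\cite{HS,Sil93}.

\begin{theorem}
\label{thm:geom}
Let $D\subset X$ be a hypersurface that is not exceptional for~$\f$.
Then there are an integer $\ell\ge1$, a normal projective variety
$Y\subset\PP^s$ of positive dimension, a morphism $\psi:Y\to Y$ with
$\psi^*\Ocal_Y(1)\cong\Ocal_Y(d^\ell)$, and regular functions
$g_0,\dots,g_s$ on $X\smallsetminus D$, with the following properties.
\begin{itemize}
\item[(a)] The map $\pi=[g_0:\dots:g_s]$ is dominant onto~$Y$ and has
irreducible general fiber. It satisfies $\pi\circ\f^\ell=\psi\circ\pi$,
and each~$g_i$ lies in $\pi^*k(Y)$.
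\item[(b)] For every $\ve>0$ and all sufficiently large~$m$,
\[
  \ord_E(g_i\circ\f^m)\ge-\ve d^mA(E)
\]
for all $i$ and all divisors $E$ over $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F$ be an equation of~$D$, of degree~$\delta$. Consider the ring
\[
  \mathfrak o=\{g\in\Ocal(X\smallsetminus D):
     \text{$\nu(g)\ge0$ for all $\nu\in\Omega$}\}
\]
and its fraction field~$L$. The ring~$\mathfrak o$ is an intersection
of valuation rings of~$k(X)$. So it is integrally closed in~$k(X)$, and
$L$ is a closed field. Also $L$ is the field of degree zero fractions
of the graded ring
\[
  \Rcal=\bigoplus_{n\ge0}\Rcal_n,\qquad
  \Rcal_n=\{t\in R_{n\delta}:t/F^n\in\mathfrak o\}.
\]

Let $t\in\Rcal_n$ and $m\ge1$. By Proposition~\ref{prop:charpoly}, the
$i$th coefficient~$c_i$ of the characteristic polynomial of~$t$ over
$\Phi^{m*}R$ satisfies $\nu(c_i)\ge i\,\nu(t)\ge in\,\nu(F)$ for all
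$\nu\in\Omega$. That is, $c_i\in\Rcal_{in}$. Hence $\Rcal$ is integral
over its graded subring $\Rcal\cap\Phi^{m*}R$. The degree zero
fractions of this subring lie in $\f^{m*}L_m$, and they form a field of
the same transcendence degree as~$L$. So $L$ descends, and
Theorem~\ref{thm:periodic} gives an $\ell\ge1$ with
$\f^{\ell*}L\subset L$.

We next show that $L\ne k$. Otherwise $\Rcal_n=kF^n$ for all~$n$. The
norm of~$F$ over $\Phi^{m*}R$ lies in~$\Rcal$, so some power of~$F$
lies in $\Phi^{m*}R$. Writing $D_m=\f^m(D)$, we conclude that
$D=\f^{-m}(D_m)$ for all~$m$, and hence that $D_m=\f^{-1}(D_{m+1})$.
The number of components of~$D_m$ is nonincreasing. So for large~$m$,
each component~$B$ of~$D_m$ is the full preimage of~$\f(B)$, and
\[
  e_B\deg B=d\deg\f(B).
\]
A positive integer cannot be divided by~$d$ indefinitely. The sequence
$B,\f(B),\f^2(B),\dots$ therefore contains a ramified divisor
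infinitely often, and so it is eventually periodic. It follows that
$D_{m+j}=D_m$ for some $m$ and some $j\ge1$. Then
\[
  \f^{-j}(D)=\f^{-m-j}(D_m)=\f^{-m-j}(D_{m+j})=D,
\]
contrary to hypothesis.

Now apply Lemma~\ref{lem:polarized} to $\f^\ell$ and~$L$ to obtain $Y$
and~$\psi$. Since $L=\Frac\mathfrak o$, we can clear denominators and
write the map $X\dashrightarrow Y\subset\PP^s$ as $[g_0:\dots:g_s]$
with $g_i\in\mathfrak o$. This proves~(a), and
Lemma~\ref{lem:compact} gives~(b).
\end{proof}

\begin{corollary}
\label{cor:gentype}
Suppose that no iterate of~$\f$ preserves a rational fibration with
base of dimension strictly between $0$ and~$N$. If $D$ is not
exceptional, then $X\smallsetminus\f^{-m}(D)$ is of log general type
for all large~$m$.
\end{corollary}

\begin{proof}
In the preceding proof we must have $L=k(X)$. So we may take $\pi$ to
be the identity, and $g_i=x_iG/F^n$ for some form~$G$. Let $\omega$
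generate $K_X(N+1)\cong\Ocal_X$, and put
$a=\lfloor(d^m-1)/(N+1)\rfloor$. For each form~$u$ of degree
$d^m-(N+1)a\ge1$, the pluricanonical form
\[
  u\cdot\Phi^{m*}(G/F^n)\cdot\omega^{\otimes a}
\]
is regular outside $\f^{-m}(D)$. Apply Theorem~\ref{thm:geom}(b) with
$\ve=1/(2N+2)$. For large~$m$, the order of this form along any
divisor~$E$ over~$X$ is at least
\[
  a\bigl(A(E)-1\bigr)-\ve d^mA(E)\ge-a.
\]
So these forms have at most logarithmic poles, and their ratios
generate~$k(X)$.
\end{proof}

\section{Integral Points in the Image of an Iterate}
\label{sec:main}

We return to number fields. Heights and proximity functions~$m_S$ are
absolute and logarithmic. For an algebraic point~$x$, we write
$\disc(x)$ for the logarithm of the root discriminant of~$K(x)$. We use
Vojta's conjecture in the following form, which is implied by the
version with truncated counting functions~\cite[\S2]{Vojta}.

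\begin{conjecture}[Vojta]
\label{conj:vojta}
Let $W/K$ be a smooth projective variety, $B$ a simple normal crossings
divisor, and $H$ a big divisor. Let $S$ be a finite set of places, let
$r\ge1$, and let $\eta>0$. Then there is a proper closed subset
$Z\subset W$ such that
\[
  m_S(B,x)+h_{K_W}(x)\le\disc(x)+\eta h_H(x)+O(1)
\]
for all $x\in W(\bar K)\smallsetminus Z$ with $[K(x):K]\le r$.
\end{conjecture}

\begin{theorem}
\label{thm:main}
Assume Conjecture~\ref{conj:vojta}. For all $N\ge1$, $d\ge2$, and
$\delta\ge1$, there is an integer $m=m(N,d,\delta)$ with the following
property. Let $K$ be a number field and $S$ a finite set of places
containing the archimedean ones. Let $\f$ be an endomorphism
of~$\PP^N_K$ of degree~$d$, and let $D\subset\PP^N_K$ be a hypersurface
of degree~$\delta$ that is not exceptional for~$\f$. Then
\[
  \bigl\{P\in\PP^N(K):\text{$\f^m(P)$ is $S$-integral relative to $D$}\bigr\}
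\]
is not Zariski dense in~$\PP^N$.
\end{theorem}

\begin{remark}
For $N\ge2$ one cannot ask for finiteness, since $\f$ may restrict to a
polynomial map on an invariant line that meets~$D$ only at its point at
infinity. Our proof gives no explicit value for~$m$.
\end{remark}

To obtain uniformity, we first extract from Theorem~\ref{thm:geom} a
finite amount of data. For $e\ge1$, put
\[
  r(e)=e^N,\qquad c(e)=N(e+1)^N,\qquad
  \ve(e)=\frac1{2c(e)\bigl(N+2r(e)\bigr)}.
\]

\begin{definition}
A \emph{certificate of level~$m$} for $(\f,D)$ consists of the following.
\begin{itemize}
\item[(i)] Forms $G_0,\dots,G_s$ of degree $e=n\delta$ such that
$\pi=[G_0:\dots:G_s]$ maps $X$ dominantly to a projective variety
$Y\subset\PP^s$ of dimension $q\ge1$. We write
$\gamma_i=(G_i/F^n)\circ\f^m$.
\item[(ii)] Rational functions $u_i$ on~$Y$ with
$\gamma_i=u_i\circ\pi$, such that $[u_0:\dots:u_s]$ extends to a
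morphism $\Psi:Y\to\PP^s$ with $\Psi^*\Ocal(1)\cong\Ocal_Y(d^m)$.
\item[(iii)] A birational morphism $W\to X$, with $W$ smooth and
projective, such that $[1:\gamma_0:\dots:\gamma_s]$ is a morphism
on~$W$, and a simple normal crossings divisor~$B$ on~$W$, such that the
pull-back~$\Pi$ of the hyperplane at infinity satisfies
\[
  \Pi\le\ve(e)\,d^m\,(B+K_{W/X}).
\]
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:certificate}
There is an $m_0=m_0(N,d,\delta)$ such that every nonexceptional pair
$(\f,D)$ over~$\bar\QQ$ has a certificate of level at most~$m_0$.
\end{lemma}

\begin{proof}
Over any algebraically closed field of characteristic~$0$,
Theorem~\ref{thm:geom} provides a certificate for a nonexceptional
pair. Indeed, write $g_i=G_i/F^n$, and choose a multiple~$m$ of~$\ell$
for which part~(b) holds with $\ve=\ve(n\delta)$. Put
$\Psi=\psi^{m/\ell}$. Take a resolution~$W$ on which the union~$B$ of
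the supports of $\Pi$ and $K_{W/X}$ has simple normal crossings. A
component~$E$ of~$B$ has coefficient $A(E)$ in $B+K_{W/X}$, so
(iii) holds.

The pairs $(\f,F)$, with $F$ squarefree, are parametrized by a variety
over~$\QQ$. By noetherian induction, it suffices to bound the level on
a dense open subset of each irreducible closed subvariety~$V$. Let $k$
be an algebraic closure of $\QQ(V)$, and consider the generic pair
over~$k$.

If this pair is exceptional, then $F$ and $\Phi^{\ell*}F$ divide powers
of each other for some~$\ell$. The same is then true on a dense open
subset of~$V$, where there is nothing to prove. Otherwise the generic
pair has a certificate of some level~$m$. Its varieties, maps,
divisors, and the isomorphism in~(ii) are defined over a finitely
generated subalgebra $C\subset k$ whose spectrum dominates~$V$. After
we invert a nonzero element of~$C$, the fibers of~$Y$ are geometrically
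integral of dimension~$q$, the pair $(W,B)$ is smooth with relative
simple normal crossings, and the dominance, birationality, identities,
and inequality in (i)--(iii) hold on every fiber. The image of
$\operatorname{Spec}C$ contains a dense open subset of~$V$, and every
pair in that subset has a certificate of level~$m$.
\end{proof}

The height of $\pi(P)$ may be far smaller than that of~$P$, and then
Vojta's inequality at~$P$ says nothing useful. We apply it instead at
an algebraic point of small height in the same fiber of~$\pi$.

\begin{proposition}
\label{prop:height}
Assume Conjecture~\ref{conj:vojta}. Let $(\f,D)$ be defined over~$K$
and have a certificate of level~$m$ over~$\bar K$. Then for each~$S$
there is a proper closed subset $Z\subset\PP^N$ such that
\[
  d^mh\bigl(\pi(P)\bigr)\le2n\,\NS\bigl(\f^m(P)\bigr)+O(1)
  \quad\text{for all $P\in\PP^N(K)\smallsetminus Z$.}
\]
\end{proposition}

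\begin{proof}
Neither side changes if we extend~$K$ and replace~$S$ by the places
above it. So we may assume that the certificate is defined over~$K$.
Write $r$, $c$, and~$\ve$ for $r(e)$, $c(e)$, and~$\ve(e)$.

Apply Conjecture~\ref{conj:vojta} to $(W,B)$, with $\eta=1$ and with
$H$ the pull-back of a hyperplane. We have $K_W=K_{W/X}-(N+1)H$, and
$m_S(K_{W/X},x)\le h_{K_{W/X}}(x)+O(1)$ because $K_{W/X}$ is effective.
Silverman's discriminant bound~\cite[Theorem~2]{Sil84} says that
$\disc(x)\le(2r-2)h(x)+O(1)$ for points of~$\PP^N$ of degree at
most~$r$ over~$K$. Combining these facts with~(iii) gives
\begin{equation}
  \label{eq:prox}
  m_S(\Pi,x)\le\ve d^m(N+2r)h(x)+O(1)
\end{equation}
for all such points outside a proper closed subset $Z_1\subset X$
defined over~$K$. We enlarge~$Z_1$ so that it contains $\f^{-m}(D)$,
the common zeros of the~$G_i$, and the locus over which $W\to X$ is not
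an isomorphism.

Choose a linear subspace $\Lambda\not\subset Z_1$ of dimension~$q$,
defined over~$K$, that dominates~$Y$. We claim that there is a dense
open set $Y^\circ\subset Y$ such that each $y\in Y^\circ(K)$ is the
image of a point $x\in\Lambda\smallsetminus Z_1$ with
\begin{equation}
  \label{eq:slice}
  [K(x):K]\le r,\qquad h(x)\le c\,h(y)+O(1).
\end{equation}
The first condition holds because $\pi|_\Lambda$ has degree at
most~$e^q$, by B\'ezout's theorem. For the second, choose affine
coordinates $y_1,\dots,y_q$ of~$\PP^s$ that are algebraically
independent on~$Y$. Let $z$ be one of the $q$ affine coordinates
of~$\Lambda$. The image of~$\Lambda$ under $(y_1,\dots,y_q,z)$ is dense
in a hypersurface of degree at most $(e+1)^q$, whose equation
involves~$z$. Wherever the leading coefficient in~$z$ is nonzero, this
equation gives $h(z(x))\le(e+1)^qh(y)+O(1)$. Summing over the
coordinates proves the claim. Note that only the $O(1)$ depends
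on~$\Lambda$.

Shrink $Y^\circ$ so that the~$u_i$ are regular and have no common zero
on it. Let $P\in X(K)\smallsetminus Z_1$ satisfy
$y=\pi(P)\in Y^\circ$, and choose~$x$ as in~\eqref{eq:slice}. Then
$\gamma_i(x)=u_i(y)=\gamma_i(P)$. We estimate the height of
$[1:u_0(y):\dots:u_s(y)]$ by using~$x$ at the places in~$S$ and $P$ at
the others. The places in~$S$ contribute $m_S(\Pi,x)+O(1)$. Since
$\gamma_i(P)=(G_i/F^n)(\f^m(P))$, the others contribute at most
$n\,\NS(\f^m(P))+O(1)$. By~(ii), \eqref{eq:prox},
and~\eqref{eq:slice},
\begin{align*}
  d^mh(y)&=h\bigl(\Psi(y)\bigr)+O(1)\\
  &\le h\bigl([1:u_0(y):\dots:u_s(y)]\bigr)+O(1)\\
  &\le\ve c(N+2r)\,d^mh(y)+n\,\NS\bigl(\f^m(P)\bigr)+O(1).
\end{align*}
As $\ve c(N+2r)=\frac12$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the integer~$m_0$ of Lemma~\ref{lem:certificate}, and choose
a certificate for $(\f,D)$ of level $m'\le m$. If $P\notin Z$ and
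$\f^{m'}(P)$ is $S$-integral, then Proposition~\ref{prop:height} bounds
the height of~$\pi(P)$. The points $\pi(P)$ lie in a fixed number
field, so by Northcott's theorem there are only finitely many of them.
Hence all $P\in\PP^N(K)$ with $\f^{m'}(P)$ integral lie in the
union~$Z'$ of~$Z$ and the closures of finitely many fibers of~$\pi$.
This is a proper closed set because $\dim Y\ge1$. The set in the
theorem is contained in $\f^{-(m-m')}(Z')$.
\end{proof}

\section{Integral and Quasi-Integral Points in an Orbit}
\label{sec:orbits}

We finish with the consequences for orbits. As the example in the
introduction shows, for $N\ge2$ the places in~$S$ may account for a
positive proportion of the height relative to~$D$. Part~(b) below says
that the remaining places also account for a positive proportion.

\begin{corollary}
\label{cor:orbits}
Assume Conjecture~\ref{conj:vojta}. Let $\f$ be an endomorphism
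of~$\PP^N_K$ of degree $d\ge2$, and let $D\subset\PP^N_K$ be a
hypersurface of degree~$\delta$.
\begin{itemize}
\item[(a)] If $D$ is not exceptional, then for each~$S$ there is a
proper closed subset of~$\PP^N$ that contains every $S$-integral point
$\f^j(P)$ with $P\in\PP^N(K)$ and $j\ge m(N,d,\delta)$.
\item[(b)] Suppose that $P\in\PP^N(K)$ has Zariski dense orbit. Then
the following are equivalent.
\begin{itemize}
\item[(1)] The hypersurface $D$ is not exceptional.
\item[(2)] There is an $\ve>0$ such that, for every~$S$, the points
$Q\notin D$ of the orbit with $\NS(Q)\le\ve h(Q)$ are not Zariski
dense.
\item[(3)] For every~$S$, the $S$-integral points of the orbit are not
Zariski dense.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{proof}
For~(a), take the image under~$\f^m$ of the closure of the set in
Theorem~\ref{thm:main}.

For~(b), note that for any $\ell\ge1$ the orbit of~$P$ is the union
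of~$\ell$ orbits of~$\f^\ell$. One of these is dense, and $\f$ maps
each into the next cyclically, so all of them are dense.

Assume~(1). Take $\ell$, $\psi$, and $\pi=[G_0:\dots:G_s]$ from
Theorem~\ref{thm:geom}, with a certificate of level~$m$ built from them
as in Lemma~\ref{lem:certificate}. In each of the $\ell$ orbits, choose
a point~$P'$ at which the~$G_i$ do not all vanish. We have
$\pi(\f^{\ell t}(P'))=\psi^t(\pi(P'))$ whenever the left side is
defined. So the $\psi$-orbit of $\pi(P')$ is dense in~$Y$, and
$\pi(P')$ has positive canonical height~\cite{CS}. Hence there is a
$\kappa>0$ with
\[
  h\bigl(\pi(\f^j(P))\bigr)\ge\kappa d^j
\]
for all large~$j$ such that the~$G_i$ do not all vanish at $\f^j(P)$.
Proposition~\ref{prop:height} now gives
\[
  2n\,\NS\bigl(\f^{j+m}(P)\bigr)\ge\kappa d^{j+m}-O(1),
\]
unless $\f^j(P)$ lies in a proper closed set depending on~$S$. Since
$h(\f^{j+m}(P))=O(d^{j+m})$ and $\kappa$ and~$n$ do not depend on~$S$,
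this proves~(2). It is clear that (2) implies~(3).

Finally, suppose that $\f^{-\ell}(D)=D$. Then $\Phi^{\ell*}F$ divides a
power of~$F$. Choose a point $P'\notin D$ in the orbit. Take $S$ so
large that $P'$ is $S$-integral, that $\Phi$ has $S$-integral
coefficients and $S$-unit resultant, that $\|F\|_v=1$ for $v\notin S$,
and that the divisibility holds over the $S$-integers. Then $\f^\ell$
maps $S$-integral points to $S$-integral points. The $\f^\ell$-orbit
of~$P'$ is thus a dense set of $S$-integral points, and (3) fails.
\end{proof}

\end{document}
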